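\documentclass[english]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[english]{babel}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}[teo]{Corollary}
\newtheorem{defn}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\OC}{\mathbb{O}_{\mathbb{C}}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\Sm}{\mathcal{N}^{+}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
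\newcommand{\bY}{\mathbf{Y}}
\newcommand{\id}{\mathbf{1}}
\DeclareMathOperator{\IIm}{Im}

\title{Octonionic Hardy Spaces and their Canonical Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The canonical factorization theorem for Hardy spaces is proved without associativity. For $0<p\le+\infty$, every nonzero slice regular function in the space $H^p$ of the octonionic unit ball is the product of an outer function, a singular function and a Blaschke product. The order and the bracketing of the factors can be prescribed, and the normalized factors are then unique. The boundary moduli of $H^p$ functions are characterized by a Szeg\H{o}-type theorem, outer and singular functions are represented by product integrals, and the theorems of Frostman on Blaschke products and of Beurling on cyclic functions are extended. Two principles on which the quaternionic theory rests are shown to fail. The invariant subspace generated by a function need not be generated by an inner function, and the functions with a given boundary modulus have a pointwise largest member only when that modulus comes from a one-slice-preserving function.
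\end{abstract}

\section{Introduction}

Slice regular functions were defined over the quaternions $\HH$ by Gentili and Struppa \cite{GS}. The definition was soon carried over to the octonions \cite{GSCayley} and, by Ghiloni and Perotti, to all real alternative algebras \cite{GP}. In the octonionic case the zero sets and a good part of the geometric function theory are understood, see \cite{camshaft,Wang}. This paper is concerned with the multiplicative structure of the Hardy spaces.

Let $\OO$ be the algebra of octonions and let $\s=\{q\in\OO: q^2=-1\}$ be its $6$-sphere of imaginary units. For $I\in\s$ put $\C_I=\rr+\rr I$, and let $\B$ be the open unit ball of $\OO$.

\begin{defn}
A function $f:\B\to\OO$ is {\em (slice) regular} if, for each $I\in\s$, its restriction to $\B\cap\C_I$ is of class $C^1$ and is annihilated by $\p/\p x+I\,\p/\p y$.
\end{defn}

\noindent The regular functions on $\B$ are the sums of the convergent series $\sum_{n\ge0}q^na_n$ with $a_n\in\OO$, see \cite{GSCayley}. Their $*$-product is the Cauchy product of the series. It is neither commutative nor associative. For the Hardy spaces we adopt the definition given over $\HH$ by de Fabritiis, Gentili and Sarfatti \cite{dFGS}.

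\begin{defn}
For $0<p<+\infty$, the space $H^p(\B)$ consists of the regular functions $f$ with
\[
\|f\|_p=\sup_{I\in\s}\ \sup_{0<r<1}\Big(\frac1{2\pi}\int_{-\pi}^{\pi}|f(re^{I\theta})|^p\,d\theta\Big)^{1/p}<+\infty ,
\]
and $H^\infty(\B)$ is the space of bounded regular functions.
\end{defn}

The central question of \cite{dFGS} is whether an $H^p$ function splits into an outer function, a singular function and a Blaschke product. It is answered there for quaternionic functions that preserve a slice. Our main result, Theorem \ref{main}, answers it for all functions and all exponents over $\OO$, and hence over $\HH$: {\em every nonzero $f\in H^p(\B)$ has a unique representation
\[
f=E*(S*B),\qquad E(0)>0,\quad S(0)>0,
\]
with $E\in H^p(\B)$ outer, $S$ singular and $B$ a Blaschke product. The same holds for each of the other eleven ways of ordering and bracketing the three factors.}

The known approaches to such a statement use associativity in an essential way, and over $\OO$ their starting points are false. An outer factor cannot be found as the largest function with a given boundary modulus, because in general there is none (Theorem \ref{rigid}). An inner factor cannot be found as a generator of an invariant subspace, because in general there is none (Proposition \ref{nonprincipal}). Finally, a non-associative algebra has no faithful representation by matrices. We do associate with $f$ the $8\times8$ matrix function of left multiplication, but the factors of this matrix function need not be multiplications. The key observation is that they are similitudes for the norm form, and that a {\em column} of the first factor times the conjugate of the corresponding {\em row} of the second is $f$.

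Section \ref{prel} collects the algebraic tools, and Section \ref{spaces} the first properties of $H^p(\B)$. In Section \ref{boundary} we characterize the boundary moduli and describe all functions that have a given one. Section \ref{factorization} contains the factorization theorem, an integral representation of outer and singular functions, and the uniform density of Blaschke products among inner functions. Section \ref{invariant} treats invariant subspaces.

The closest earlier work is quaternionic. Monguzzi and Sarfatti \cite{MS} obtained the inner-outer factorization in $H^2$ from a Beurling theorem. With Seco \cite{MSS} they showed that a bounded function is outer exactly when its symmetrization is, and they pointed out the lack of a logarithmic characterization of outer functions in general; Corollary \ref{outerchar} gives one. Matrix realizations of the $*$-product over associative algebras appear in \cite{ACKS} and have recently been applied to corona problems \cite{CPSW,LLZ}. A quaternionic Szeg\H{o}--Verblunsky theorem is in \cite{GK}. Over $\OO$, the space $H^2$ and its reproducing kernel are studied in \cite{CKS}. We know of no previous inner-outer factorization in the non-associative setting.

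From the classical theory we use the theorems of Beurling--Lax and Wiener--Masani. Using uniqueness to keep a factorization inside a subgroup is a familiar device for loop groups \cite{PS}. The proofs of Lemma \ref{schur} and of Theorems \ref{integral} and \ref{frostman} adapt arguments of Schur, Potapov \cite{Potapov} and Frostman.

\section{Preliminaries}\label{prel}

We write $a^c$ for the conjugate of $a\in\OO$ and $\langle a,b\rangle$ for the Euclidean product, which is the scalar part of $ab^c$. Product, conjugation and $\langle\cdot,\cdot\rangle$ are extended $\C$-linearly to $\OC=\C\otimes_{\rr}\OO$, where the unit $i$ of $\C$ is central. For $\xi=\xi_1+i\xi_2$ with $\xi_1,\xi_2\in\OO$ we put
\[
\bar\xi=\xi_1-i\xi_2,\qquad \xi^*=\bar\xi^{\,c},\qquad |\xi|^2=|\xi_1|^2+|\xi_2|^2,\qquad N(\xi)=\xi\xi^c=\langle\xi,\xi\rangle\in\C .
\]
Boldface letters denote $8\times8$ complex matrices, acting on $\OC$ through an orthonormal basis of $\OO$, and $\bL_\xi$ is left multiplication by $\xi$. The following facts can be found in \cite{SV}. The form $N$ is multiplicative, two elements always generate an associative subalgebra (Artin's theorem), and
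\begin{equation}\label{ident}
\xi^c(\xi\eta)=N(\xi)\eta=(\eta\xi)\xi^c,\qquad \langle\xi\eta,\zeta\rangle=\langle\eta,\xi^c\zeta\rangle=\langle\xi,\zeta\eta^c\rangle .
\end{equation}
Thus $\bL_\xi^T=\bL_{\xi^c}$, $\bL_\xi^*=\bL_{\xi^*}$ and $\bL_\xi^T\bL_\xi=N(\xi)\id$. If $\ell$ is a unit orthogonal to a quaternionic subalgebra $\HH$, then $\OO=\HH\oplus\HH\ell$ and
\begin{equation}\label{CD}
a(b\ell)=(ba)\ell,\qquad (a\ell)(b\ell)=-b^ca\qquad(a,b\in\HH).
\end{equation}

A matrix $\bA$ is a {\em similitude} if $\bA^T\bA$ is a nonzero multiple of $\id$. A matrix that is both unitary and complex orthogonal is real. Hence a unitary similitude is a real orthogonal matrix times a unimodular number, and it preserves the set
\[
\Sigma=\{e^{i\varphi}u:\ \varphi\in\rr,\ u\in\OO,\ |u|=1\}.
\]

For $I\in\s$ set $\xi_I=\xi_1+I\xi_2$ and $\pi_I=(1-iI)/2$. The elements $\pi_I$ and $\pi_{-I}$ are complementary idempotents fixed by $*$. A direct computation gives
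\begin{equation}\label{modulus}
\pi_I\xi=\pi_I\xi_I,\qquad \xi\xi^*=|\xi|^2-iv,\qquad |\xi_I|^2=|\xi|^2+\langle v,I\rangle,\qquad\text{where } v=2\IIm(\xi_1\xi_2^c).
\end{equation}
So the element $\xi\xi^*$ and the function $I\mapsto|\xi_I|$ determine each other. Let
\[
\|\xi\|=\max_{I\in\s}|\xi_I|,\qquad m(\xi)=\min_{I\in\s}|\xi_I| .
\]
By \eqref{modulus}, $\|\cdot\|$ is a norm on the complex space $\OC$, and $\|\xi\|^2+m(\xi)^2=2|\xi|^2$.

\begin{lem}\label{normal}
Every $\xi\in\OC$ can be written as $(\lambda_1\pi_I+\lambda_2\pi_{-I})u$, with $\lambda_1,\lambda_2\in\C$, $I\in\s$ and $u$ a unit octonion. In any such expression $\|\xi\|$ and $m(\xi)$ are the larger and the smaller of $|\lambda_1|,|\lambda_2|$. Moreover:
\begin{enumerate}
\item $|N(\xi)|=\|\xi\|\,m(\xi)$, and $\xi\in\Sigma$ if and only if $\|\xi\|=m(\xi)=1$;
\item the closed unit ball of $\|\cdot\|$ is the convex hull of $\Sigma$;
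\item $\|\xi\eta\|\le\|\xi\|\,\|\eta\|$, and the operator norm of $\bL_\xi$ is at most $\|\xi\|$.
\end{enumerate}
\end{lem}
\begin{proof}
After multiplying $\xi$ by a unimodular number we may assume $N(\xi)\ge0$, that is, $\xi_1\perp\xi_2$ and $|\xi_1|\ge|\xi_2|$. Then $\xi_1=|\xi_1|u$ and $\xi_2=-|\xi_2|Iu$ for suitable $u$ and $I$, and we take $\lambda_{1,2}=|\xi_1|\pm|\xi_2|$. For any expression of the stated form, Artin's theorem gives $\xi\xi^*=|\lambda_1|^2\pi_I+|\lambda_2|^2\pi_{-I}$ and $N(\xi)=\lambda_1\lambda_2$. This yields the formulas for $\|\xi\|$ and $m(\xi)$, and item 1. Item 2 follows because the closed bidisc is the convex hull of the torus. Item 3 follows from item 2, since $\Sigma$ is closed under products and $\bL_\xi$ is unitary for $\xi\in\Sigma$.
\end{proof}

\begin{lem}\label{level}
Let $W=w_0-iv$, where $v\in\IIm\OO$ and $w_0>|v|$. Let $T=t_0-it$, with $t\in\rr v$ and $t_0>|t|$, satisfy $T^2=W$. Then $\xi\xi^*=W$ if and only if $\xi\in T\Sigma$.
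\end{lem}
\begin{proof}
If $\xi=e^{i\varphi}Tu$, then $\xi\xi^*=TT^*=W$ by Artin's theorem. Conversely, let $\xi\xi^*=W$ and $\eta=T^{-1}\xi$. The matrix $\bL_T$ is Hermitian, $\bL_T^2=\bL_W$ and $\overline W=W^c$. Therefore \eqref{ident} gives
\[
|\eta|^2=\langle W^{-1}\xi,\bar\xi\rangle=\langle W^{-1},\bar\xi\xi^c\rangle=\langle W^{-1},W^c\rangle=1 .
\]
Also $|N(\xi)|^2=N(W)=N(T)^2$, so $|N(\eta)|=1$. Hence $\|\eta\|=m(\eta)=1$.
\end{proof}

A scalar, vector or matrix valued function $F$ on the unit disc $\D$ is called {\em real} if $F(\bar z)=\overline{F(z)}$. The {\em stem} of $f(q)=\sum q^na_n$ is $\hat f(z)=\sum z^na_n$, see \cite{GP}. The map $f\mapsto\hat f$ is a bijection from the regular functions on $\B$ onto the real holomorphic functions $\D\to\OC$, and
\[
f(x+yI)=\hat f(x+iy)_I,\qquad \widehat{f*g}=\hat f\,\hat g .
\]
The {\em regular conjugate} $f^c$ has stem $(\hat f\,)^c$. The {\em symmetrization} $f^s=f*f^c$ has real coefficients, and we identify it with the scalar function $N(\hat f)$ on $\D$. Then $(f*g)^s=f^sg^s$, and $f^s=|f|^2$ on $(-1,1)$. By Lemma \ref{normal}, $f$ has a zero on $x+y\s$ if and only if $f^s(x+iy)=0$.

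We finally recall what we need from complex analysis \cite{Duren,Helson}. The Smirnov class $\Sm$ consists of the quotients of bounded holomorphic functions on $\D$ by bounded outer functions. A function of $\Sm$ with boundary values in $L^p$ lies in $H^p$. Vector and matrix functions belong to these classes when their entries do. A bounded holomorphic square matrix function is {\em inner} if it is unitary almost everywhere on $\p\D$. We say that an inner function $d$ and a nonzero $\psi\in\Sm$ are {\em coprime} if they have no common nonconstant inner divisor.

\begin{oss}\label{two}
Two elementary facts will be used repeatedly.
\begin{enumerate}
\item If $d$ and $\psi$ are coprime and both $dU$ and $\psi U$ lie in $\Sm$, then $U\in\Sm$. Indeed $d$ divides $(dU)\psi$, hence it divides $dU$.
\item If $\bU,\bU^{-1}\in\Sm$ and $\bU$ is unitary almost everywhere on $\p\D$, then $\bU$ is constant. Indeed both $\bU$ and $\bU^*$ are boundary values of bounded holomorphic functions.
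\end{enumerate}
\end{oss}

\begin{teo}[Beurling--Lax, see \cite{Helson,SNF}]\label{BL}
Let $\mathcal M$ be a closed subspace of $H^2=H^2(\D,\C^n)$ such that $z\mathcal M\subset\mathcal M$ and $\varphi H^2\subset\mathcal M$ for some nonzero scalar $\varphi\in H^\infty$. Then $\mathcal M\ominus z\mathcal M$ has dimension $n$. If its orthonormal basis is taken as the columns of a matrix $\bA$, then $\bA$ is inner and $\mathcal M=\bA H^2$. Moreover, a bounded holomorphic $n\times n$ matrix function $\bR$ such that $\bR H^2$ is dense in $H^2$ has outer determinant.
\end{teo}

\begin{teo}[Wiener--Masani \cite{WM}]\label{WM}
Let $\bW$ be a bounded measurable positive definite matrix function on $\p\D$ with $\log\det\bW\in L^1$. Then $\bW=\bE\bE^*$ almost everywhere, for some bounded holomorphic $\bE$ with outer determinant.
\end{teo}

\section{The octonionic spaces $H^p(\B)$}\label{spaces}

The Hardy spaces can be read off the stems.

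\begin{pro}\label{stem}
Let $0<p\le+\infty$. A regular function $f$ lies in $H^p(\B)$ if and only if $\hat f\in H^p(\D,\OC)$, and the two (quasi-)norms are equivalent. In this case $f^s\in H^{p/2}(\D)$. Moreover, for almost every $\theta$ the radial limit $f(e^{I\theta})$ exists for all $I\in\s$ and equals $\hat f(e^{i\theta})_I$.
\end{pro}
\begin{proof}
We have $f(re^{\pm I\theta})=\hat f(re^{i\theta})_{\pm I}$, and \eqref{modulus} gives $|\xi|\le\max(|\xi_I|,|\xi_{-I}|)\le\sqrt2\,|\xi|$. This proves the first assertion. The others follow from $|N(\xi)|\le|\xi|^2$ and from the existence of radial limits of the components of $\hat f$.
\end{proof}

Let $f\in H^p(\B)$ be nonzero. For $\alpha\in\D$ put
\[
b_\alpha(z)=\frac{\bar\alpha}{|\alpha|}\,\frac{\alpha-z}{1-\bar\alpha z}\quad(\alpha\ne0),\qquad b_0(z)=z .
\]
The function $f^s$ is real, nonnegative on $(-1,1)$ and not identically zero. So its zeros are symmetric, its real zeros have even order, and its classical factorization reads
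\begin{equation}\label{scalar}
f^s=b\,s\,o,\qquad b=\prod_kb_{\alpha_k}b_{\bar\alpha_k},\quad \IIm\alpha_k\ge0 .
\end{equation}
Here $s$ is singular inner, $o$ is outer, and both are positive on $(-1,1)$.

\begin{defn}\label{defs}
A regular function $g$ is {\em inner} if $|g|\le1$ on $\B$ and $|g|=1$ almost everywhere on $\p\B$. An inner function without zeros is {\em singular}. A function $E\in H^p(\B)$ is {\em outer} if $E^s$ is outer.
\end{defn}

\noindent The first two notions are those of \cite{dFGS}. The third will be compared with theirs in Corollary \ref{outerchar}, Theorem \ref{rigid} and Remark \ref{quat}.

\begin{pro}\label{inner}
For a regular function $g$ the following are equivalent:
\begin{enumerate}
\item $g$ is inner;
\item $\hat g\in\Sm$ and $\hat g(e^{i\theta})\in\Sigma$ for almost every $\theta$;
\item $|g|\le1$ on $\B$ and $g^s$ is inner.
\end{enumerate}
Products and conjugates of inner functions are inner. An inner function with constant symmetrization is constant.
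\end{pro}
\begin{proof}
Condition 2 implies $\|\hat g\|\le1$ on $\D$ by the Poisson formula. The equivalences then follow from item 1 of Lemma \ref{normal}. The set $\Sigma$ is closed under products and conjugation. If $g$ is inner and $g^s$ is constant, then $g^s=1$. The elements of $\Sigma$ with $N=1$ lie in $\OO$, so the components of $\hat g$ are bounded and real on $\p\D$, hence constant.
\end{proof}

\section{Boundary values of regular functions}\label{boundary}

We now determine which functions on $\p\B$ are moduli of $H^p$ functions.

\begin{defn}
A function $w:\p\B\to[0,+\infty)$ is {\em $p$-admissible} if, almost everywhere,
\[
w(e^{I\theta})^2=w_0(\theta)+\langle v(\theta),I\rangle ,
\]
where $w_0$ is an even real valued function, $v$ is an odd measurable $\IIm\OO$-valued function, $\sqrt{w_0}\in L^p$ and $\log(w_0^2-|v|^2)\in L^1$.
\end{defn}

\noindent For such a $w$, let $\delta$ be the scalar outer function with $|\delta|^2=w_0^2-|v|^2$ on $\p\D$ and $\delta(0)>0$.

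\begin{teo}\label{szego}
Let $0<p\le+\infty$. A function $w$ is the boundary modulus of a nonzero element of $H^p(\B)$ if and only if it is $p$-admissible. In this case there is a real matrix function $\bE\in H^p$, with $\bE^T\bE=\delta\id$ and $\bE(0)=\sqrt{\delta(0)}\,\id$, such that the functions $f\in H^p(\B)$ with boundary modulus $w$ are exactly those given by
\begin{equation}\label{param}
\hat f=\bE\,\hat g,\qquad g\text{ inner}.
\end{equation}
Such an $f$ is outer if and only if $g$ is constant. In particular, there is exactly one outer function $E$ with boundary modulus $w$ and $E(0)>0$.
\end{teo}
\begin{proof}
If $f\in H^p(\B)$ is nonzero, write $\hat f\hat f^*=w_0-iv$ on $\p\D$. Then $w_0=|\hat f|^2$ and $w_0^2-|v|^2=|f^s|^2$. By \eqref{modulus} and Proposition \ref{stem}, $|f|$ is $p$-admissible.

Conversely, let $w$ be $p$-admissible, and put $W=w_0-iv$ and $\bW=\bL_W$. The matrix $\bW$ is Hermitian, its eigenvalues are $w_0\pm|v|$, each taken four times, and
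\begin{equation}\label{Wsym}
\bW(-\theta)=\overline{\bW(\theta)}=\bW(\theta)^T,\qquad \bW^T\bW=|\delta|^2\id .
\end{equation}
The hypotheses imply $\log w_0\in L^1$. Apply Theorem \ref{WM} to $\bW/w_0$. Multiply the resulting factor by a scalar outer function of modulus $\sqrt{w_0}$, and on the right by a suitable unitary constant. We obtain $\bE\in H^p$ such that
\begin{equation}\label{Enorm}
\bE,\ \bE^{-1}\in\Sm,\qquad \bE\bE^*=\bW\ \text{ on }\p\D,\qquad \bE(0)\text{ is positive definite}.
\end{equation}
By Remark \ref{two} and the uniqueness of the polar decomposition, \eqref{Enorm} has only one solution. By \eqref{Wsym}, both $\overline{\bE(\bar z)}$ and $\delta\,(\bE^T)^{-1}$ are solutions. Hence $\bE$ is real and $\bE^T\bE=\delta\id$. In particular $\bE(0)^2=\delta(0)\id$.

Let $T(\theta)$ be the square root of $W(\theta)$ as in Lemma \ref{level}. Almost everywhere on $\p\D$ the matrix $\bL_T^{-1}\bE$ is a unitary similitude, so
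\[
\bE\,\Sigma=T\Sigma=\{\xi:\ \xi\xi^*=W\}.
\]
Thus $f\in H^p(\B)$ has boundary modulus $w$ if and only if the real function $\bE^{-1}\hat f\in\Sm$ has boundary values in $\Sigma$. By Proposition \ref{inner}, this is \eqref{param}. Finally $f^s=\delta g^s$, which is outer if and only if $g^s$, and hence $g$, is constant.
\end{proof}

\begin{coro}\label{outerchar}
For a nonzero $f\in H^p(\B)$ the following are equivalent:
\begin{enumerate}
\item $f$ is outer;
\item $|h|\le|f|$ on $(-1,1)$ for every $h\in H^p(\B)$ with the same boundary modulus as $f$;
\item $\displaystyle\log|f(0)|=\frac1{4\pi}\int_{-\pi}^{\pi}\log\Big(\max_{I\in\s}|f(e^{I\theta})|\cdot\min_{I\in\s}|f(e^{I\theta})|\Big)d\theta$.
\end{enumerate}
\end{coro}
\begin{proof}
In \eqref{param} we have $|f(x)|^2=\delta(x)g^s(x)\le\delta(x)$ for $x\in(-1,1)$. Equality at one point holds exactly when $g$ is constant, and then it holds at all points. The right-hand side in item 3 is $\frac12\log\delta(0)$.
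\end{proof}

We also obtain a Fej\'er--Riesz theorem.

\begin{coro}
Let $w_0$ and $v$ be trigonometric polynomials of degree at most $n$, respectively even and odd, with values in $\rr$ and $\IIm\OO$. If $w_0\ge|v|$ and $w_0\not\equiv0$, then $w_0(\theta)+\langle v(\theta),I\rangle=|E(e^{I\theta})|^2$ for a polynomial $E$ of degree at most $n$ without zeros in $\B$.
\end{coro}
\begin{proof}
At $\theta=0$ the order of vanishing of $w_0$ is even, while that of $v$ is odd or infinite. So $w_0^2-|v|^2\not\equiv0$, and Theorem \ref{szego} applies. On $\p\D$ the bounded function $z^n\bE^*=\bE^{-1}z^n\bW$ is the boundary value of an element of $\Sm$. Hence $\bE$ is a polynomial of degree at most $n$.
\end{proof}

In \cite{dFGS} a function is called outer when the inequality in item 2 of Corollary \ref{outerchar} holds on the whole ball. Over the octonions this stronger property is rigid.

\begin{teo}\label{rigid}
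Let $w$ be $p$-admissible and let $E$ be the outer function with boundary modulus $w$ and $E(0)>0$. The following are equivalent:
\begin{enumerate}
\item among the elements of $H^p(\B)$ with boundary modulus $w$ there is one, $f$, such that $|h|\le|f|$ on $\B$ for every other one $h$;
\item all the coefficients of $E$ lie in one slice $\C_I$.
\end{enumerate}
\end{teo}
\begin{proof}
Assume item 1. By Corollary \ref{outerchar} the function $f$ is outer, so $f^s=\delta$. Fix $z\in\D$ and a unit octonion $u$, and put $\xi=\hat f(z)$ and $\eta=\bE(z)u$. Then $|\eta_I|\le|\xi_I|$ for all $I$, while $\|\eta\|m(\eta)=|\delta(z)|=\|\xi\|m(\xi)\neq0$. Hence $\|\eta\|=\|\xi\|$ and $m(\eta)=m(\xi)$, so $|\eta|=|\xi|$. By \eqref{modulus} the functions $|\eta_I|^2\le|\xi_I|^2$ have the same mean over $\s$, and so they coincide. Thus $\eta\eta^*=\xi\xi^*$ for every $u$.

Let $T$ be the square root of $\xi\xi^*$. By Lemma \ref{level} the similitude $\bL_T^{-1}\bE(z)$ maps unit octonions into $\Sigma$. After multiplication by a unimodular number it preserves $N$, and then it maps unit octonions to unit octonions. So it is unitary, and
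\[
\bE(z)\bE(\bar z)^T=\bE(z)\bE(z)^*=\bL_T^2=\bL_{\xi\xi^*}.
\]
The holomorphic function $\bE(z)\bE(\zeta)^T$ on $\D^2$ therefore takes values in the complex subspace $\mathcal L=\{\bL_\eta:\eta\in\OC\}$ when $\zeta=\bar z$. By the identity principle it does so everywhere. Taking $\zeta=0$ we find $\bE=\bL_{\hat E}$. If $E(q)=\sum q^na_n$, the Taylor coefficients of $\bE(z)\bE(\zeta)^T$ are $\bL_{a_j}\bL_{a_k^c}$, and they lie in $\mathcal L$. Hence $\bL_a\bL_b\in\mathcal L$ for $a=\IIm a_j$ and $b=\IIm a_k$, which means that $a(bx)=(ab)x$ for all $x$. Take $x=\ell$ orthogonal to a quaternionic subalgebra containing $a$ and $b$. Then \eqref{CD} gives $ba=ab$, so $a$ and $b$ are linearly dependent. This proves item 2.

Assume item 2. Then $\bL_{\hat E}$ solves \eqref{Enorm} by Artin's theorem, so every $h$ with boundary modulus $w$ is $E*g$ with $g$ inner. Fix $z\in\D$ and $J\in\s$, and put $\xi=\hat E(z)$. For $\sigma\in\Sigma$, Artin's theorem gives $(\xi\sigma)(\xi\sigma)^*=\xi\xi^*$, hence $|(\xi\sigma)_J|=|\xi_J|$. Since $\hat g(z)$ lies in the convex hull of $\Sigma$, we get $|\hat h(z)_J|\le|\xi_J|$. So item 1 holds with $f=E$.
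\end{proof}

\begin{oss}
The polynomial $3+qe_1+q^2e_2$, with $e_1,e_2\in\s$ orthogonal, is outer, since its symmetrization is $9+z^2+z^4$. By Theorem \ref{rigid}, no function with its boundary modulus dominates all the others.
\end{oss}

\section{Factorization theorems}\label{factorization}

Let $a=x+yI\in\B$ and $\alpha=x+iy$. As in \cite{dFGS}, the {\em Blaschke factor} of $a$ is
\[
M_a(q)=(1-qa^c)^{-*}*(a-q)\frac{a^c}{|a|}\quad(a\neq0),\qquad M_0(q)=q,
\]
where $-*$ denotes the inverse for the $*$-product. Since $a=\alpha\pi_I+\bar\alpha\pi_{-I}$, its stem is
\begin{equation}\label{Ma}
\hat M_a=b_\alpha\pi_I+b_{\bar\alpha}\pi_{-I}.
\end{equation}
Thus $M_a$ is inner and $M_a^s=b_\alpha b_{\bar\alpha}$.

\begin{defn}
Let $\{a_k\}$ be a finite (possibly empty) or infinite sequence in $\B$ with $\sum(1-|a_k|)<+\infty$, and let $u$ be a unit octonion. The corresponding {\em Blaschke product} is
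\[
B=\lim_{n}\ M_{a_1}*\big(M_{a_2}*(\cdots*(M_{a_n}*u))\big).
\]
\end{defn}

\begin{pro}\label{blaschke}
The limit exists uniformly on compact sets, $B$ is inner, and $B^s=\prod_k M_{a_k}^s$. Conversely, let $g$ be inner with $g^s=\prod_kb_{\alpha_k}b_{\bar\alpha_k}$, the points $\alpha_k=x_k+iy_k$ being listed in any order. Then $g$ is a Blaschke product with $a_k\in x_k+y_k\s$.
\end{pro}
\begin{proof}
By Lemma \ref{normal} the stems of the partial products have norm at most $1$, and two consecutive ones differ at $z$ by at most $\|\hat M_{a_n}(z)-1\|\le2(1-|a_n|)/(1-|z|)$. So they converge, $|B|\le1$ and $B^s=\prod M_{a_k}^s$. By Proposition \ref{inner}, $B$ is inner.

For the converse put $g_0=g$, and suppose that $g_{n-1}$ is inner with $g_{n-1}^s=\prod_{k\ge n}b_{\alpha_k}b_{\bar\alpha_k}$. Then $g_{n-1}$ vanishes at some $a_n=x_n+y_nI$. By \eqref{modulus} we have $\pi_I\hat g_{n-1}(\alpha_n)=0$, and by complex conjugation $\pi_{-I}\hat g_{n-1}(\bar\alpha_n)=0$. Hence
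\[
\hat g_n:=\hat M_{a_n}^{-1}\hat g_{n-1}=\frac{\pi_I\hat g_{n-1}}{b_{\alpha_n}}+\frac{\pi_{-I}\hat g_{n-1}}{b_{\bar\alpha_n}}
\]
is real, holomorphic and bounded, with boundary values in $\Sigma$. So $g_n$ is inner, $g_{n-1}=M_{a_n}*g_n$ by \eqref{ident}, and the induction continues. If the sequence is finite, the last $g_n$ is constant. Otherwise $|g_n(0)|^2=g_n^s(0)\to1$, so a subsequence of $g_n$ converges on compact sets to a unit constant $u$. Passing to the limit in $g=M_{a_1}*(\cdots*(M_{a_n}*g_n))$ concludes the proof.
\end{proof}

The next lemma factors a matrix function whose values are similitudes into two functions of the same kind.

\begin{lem}\label{matrix}
Let $d$ be a scalar inner function, nonnegative on $(-1,1)$, and let $\psi\in\Sm$ be coprime with $d$. Let $\bF\in\Sm$ be a real matrix function with $\bF^T\bF=d\psi\,\id$. Then $\bF=\bA\bR$, where $\bA$ is real and inner, $\bR\in\Sm$ is real, and
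\[
\bA^T\bA=d\,\id,\qquad \bR\bR^T=\psi\,\id .
\]
\end{lem}
\begin{proof}
Multiplying $\bF$ by a real scalar outer function, and $\psi$ by its square, we may assume that $\bF$ and $\psi$ are bounded. Let $\mathcal M$ be the closure of $\bF H^2+dH^2$. It is invariant under the antiunitary involution $h(z)\mapsto\overline{h(\bar z)}$, so $\mathcal M\ominus z\mathcal M$ has an orthonormal basis of real functions. By Theorem \ref{BL}, $\mathcal M=\bA H^2$ with $\bA$ real and inner. The functions $\bR=\bA^{-1}\bF$ and $d\bA^{-1}$ are then real, holomorphic and bounded.

We claim that $\psi\bR^{-1}\in\Sm$. Since $\psi dH^2=\bF\bF^TH^2$, the space $\psi\mathcal M$ is contained in the closure of $\bF H^2$. Hence $\psi H^2$ is contained in the closure of $\bR H^2$. By Theorem \ref{BL} the latter closure is $\bA_1H^2$ with $\bA_1$ inner, and $\bR=\bA_1\bR_1$ with $\bR_1$ bounded and $\det\bR_1$ outer. So $\psi\bA_1^{-1}$ is bounded and holomorphic and $\bR_1^{-1}\in\Sm$, which proves the claim.

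The identity $\bR^T\bA^T\bA\bR=d\psi\id$ shows that
\[
\bU:=\frac{\bA^T\bA}{d}=\psi\,(\bR\bR^T)^{-1}.
\]
The four functions
\[
d\bU=\bA^T\bA,\qquad \psi\bU=(\psi\bR^{-1})^T(\psi\bR^{-1}),\qquad d\bU^{-1}=(d\bA^{-1})(d\bA^{-1})^T,\qquad \psi\bU^{-1}=\bR\bR^T
\]
lie in $\Sm$, and $\bU$ is unitary on $\p\D$. By both parts of Remark \ref{two}, $\bU$ is a unitary constant. It is positive semidefinite at any point of $(-1,1)$ where $d>0$. Therefore $\bU=\id$.
\end{proof}

We can now lift every coprime factorization of $f^s$ to a factorization of $f$.

\begin{teo}\label{lift}
Let $f\in H^p(\B)$ be nonzero, $0<p\le+\infty$. Suppose that $f^s=d\psi$, where $d$ is inner and nonnegative on $(-1,1)$, and $\psi\in\Sm$ is coprime with $d$. Let $\bL_{\hat f}=\bA\bR$ be as in Lemma \ref{matrix}. Then the factorizations
\begin{equation}\label{gh}
f=g*h,\qquad g\text{ inner},\quad g^s=d,\quad h\in H^p(\B),
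\end{equation}
are exactly those given by
\begin{equation}\label{column}
\hat g=\bA u,\qquad \hat h=(\bR^Tu)^c,\qquad u\in\OO,\ |u|=1 .
\end{equation}
If $d(0)\ne0$, exactly one of them has $g(0)>0$. If $\psi(0)\neq0$, exactly one of them has $h(0)>0$. The same existence and uniqueness statements hold for factorizations $f=h*g$.
\end{teo}
\begin{proof}
Define $g$ and $h$ by \eqref{column}. On $\p\D$ the matrix $\bA$ is a unitary similitude, so $g$ is inner and $\bR\in H^p$. Thus $h\in H^p(\B)$. Moreover $g^s=u^T\bA^T\bA u=d$ and $h^s=u^T\bR\bR^Tu=\psi$. Now
\[
\hat f\,\hat h^c=\bL_{\hat f}\,\bR^Tu=\bA\bR\bR^Tu=\psi\,\hat g .
\]
Multiplying on the right by $\hat h$ and using \eqref{ident}, we get $\psi\hat f=\psi\,\hat g\hat h$. Hence $f=g*h$.

Conversely, let \eqref{gh} hold, so that $h^s=\psi$, and put $u=\bA^{-1}\hat g$. By \eqref{ident} we have $\psi\hat g=\hat f\hat h^c=\bA\bR\hat h^c$. Therefore
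\[
\psi u=\bR\hat h^c\in\Sm,\qquad du=\bA^T\hat g\in\Sm ,
\]
and $u\in\Sm$ by Remark \ref{two}. The function $u$ is real, its boundary values lie in $\Sigma$, and $N(u)=g^s/d=1$. By Proposition \ref{inner} it is a constant unit octonion. Since $\hat h=\hat g^{-1}\hat f$ is determined by $g$, the pair $(g,h)$ is given by \eqref{column}.

The matrices $\bA(0)/\sqrt{d(0)}$ and $\bR(0)/\sqrt{\psi(0)}$ are real orthogonal whenever they are defined. This gives the two normalizations. For $f=h*g$ we apply the result to $f^c$, using $(h*g)^c=g^c*h^c$.
\end{proof}

\begin{teo}[Canonical factorization]\label{main}
Let $0<p\le+\infty$ and let $f\in H^p(\B)$ be nonzero. Then there is a unique triple consisting of an outer function $E\in H^p(\B)$ with $E(0)>0$, a singular function $S$ with $S(0)>0$ and a Blaschke product $B$, such that
\[
f=E*(S*B).
\]
The same statement holds for each of the twelve ways of ordering and bracketing the product of $E$, $S$ and $B$. In all cases $E^s=o$, $S^s=s$ and $B^s=b$, in the notation of \eqref{scalar}.
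\end{teo}
\begin{proof}
Fix an order and a bracketing. One of the three factors stands outside the bracket. Let $\chi\in\{b,s,o\}$ be the corresponding factor in \eqref{scalar}. One of the functions $\chi$ and $f^s/\chi$ is inner, and the other is coprime with it. By Theorem \ref{lift}, $f$ is the product, in the required order, of functions $X,f_1\in H^p(\B)$ with $X^s=\chi$ and $f_1^s=f^s/\chi$. Here $f_1$ is inner if $X$ is to be the outer factor, and $X$ is inner otherwise. We require $X(0)>0$ if $X$ is to be $E$ or $S$, and $f_1(0)>0$ if $X$ is to be $B$.

A second application of Theorem \ref{lift} splits $f_1$, in the required order, according to the two remaining factors of \eqref{scalar}. We require that a factor which is to be $E$ or $S$ be positive at $0$. If both $E$ and $S$ occur in the bracket, then both are positive at $0$, because $f_1(0)>0$. If $f_1$ is inner, then both its factors are inner, because $\Sigma$ is closed under inverses and products.

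The factor with symmetrization $o$ is outer. The inner factor with symmetrization $s$ has no zeros, so it is singular. The inner factor with symmetrization $b$ is a Blaschke product by Proposition \ref{blaschke}.

For uniqueness, take any factorization of the prescribed form. Since $f^s=E^sS^sB^s$, the uniqueness of \eqref{scalar} gives $E^s=o$, $S^s=s$ and $B^s=b$. The factorization therefore consists of two splittings of the kind just used, with the same normalizations. Each of them is unique by Theorem \ref{lift}.
\end{proof}

\begin{oss}
Multiplication by an element of $\Sigma$ preserves $|\xi|$ and $|N(\xi)|$. So $|E|$ and $|f|$ have the same maximum and the same minimum on almost every sphere $\cos\theta+\s\sin\theta$. They need not agree pointwise. Indeed, for $\xi=e_1+ie_2$ and $\ell$ orthogonal to $1,e_1,e_2,e_1e_2$, formula \eqref{CD} shows that the vector $v$ in \eqref{modulus} changes sign when $\xi$ is replaced by $\xi\ell$. This is also the reason why the zeros of a left factor can move within their spheres, the camshaft effect of \cite{camshaft}. The decomposition that keeps the modulus is \eqref{param}.
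\end{oss}

\begin{oss}\label{quat}
Suppose that $f$ has coefficients in $\HH$. The automorphism $a+b\ell\mapsto a-b\ell$ of $\OO$ fixes $f$, so by uniqueness it fixes $E$, $S$ and $B$. These functions are thus quaternionic, and the points $a_k$ in Proposition \ref{blaschke} can be taken in $\HH$. If $h$ is quaternionic and has the boundary modulus of $E$, then $\hat E^{-1}\hat h$ has boundary values in $\Sigma$, by associativity. The convexity argument at the end of the proof of Theorem \ref{rigid}, carried out in $\C\otimes\HH$, gives $|h|\le|E|$ on the quaternionic ball. So $E$ is outer in the sense of \cite{dFGS}. Theorem \ref{main} therefore removes the one-slice-preserving hypothesis from the factorization theorem of that paper.
\end{oss}

Our next aim is an integral representation of the zero-free factors. We first need the M\"obius transformations.

\begin{lem}\label{schur}
For $a\in\B$ the map $\tau_a(\xi)=(\xi-a)(1-a^c\xi)^{-1}$ is holomorphic near $\{\|\xi\|\le1\}$. It maps this ball and $\Sigma$ onto themselves, with inverse $\tau_{-a}$. Every regular $f$ with $|f|\le1$ is a limit of finite Blaschke products, uniformly on compact sets.
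\end{lem}
\begin{proof}
If $\|\xi\|\le1$, then $\bL_{1-a^c\xi}$ is invertible by Lemma \ref{normal}, so $N(1-a^c\xi)\ne0$. If $\xi=e^{i\varphi}u\in\Sigma$, then in the associative algebra generated by $a$ and $u$ we have
\[
(\xi-a)^*(\xi-a)=(1-a^c\xi)^*(1-a^c\xi),
\]
and so $\tau_a(\xi)\in\Sigma$. The maximum principle in the variables $\lambda_1,\lambda_2$ of Lemma \ref{normal} then shows that the ball is mapped into itself. The identity $\tau_{-a}(\tau_a(\xi))=\xi$ is checked in the associative algebra generated by $a$ and $\xi$.

We show by induction on $n$ that the first $n$ coefficients of any $f$ with $|f|\le1$ are those of an inner function which is regular near $\overline\B$. Such an inner function is a finite Blaschke product by Proposition \ref{blaschke}, so this suffices. The case $n=0$ is trivial, and so is the case $|f(0)|=1$, in which $f$ is constant. Otherwise let $a=f(0)$. By the Schwarz lemma for the norm $\|\cdot\|$, the function $\tau_a(\hat f)/z$ is the stem of some $f_1$ with $|f_1|\le1$. If $g_1$ matches $n$ coefficients of $f_1$, then $\tau_{-a}(z\hat g_1)$ is the stem of a function that matches $n+1$ coefficients of $f$.
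\end{proof}

Let $k_\theta(z)=(e^{i\theta}+z)/(e^{i\theta}-z)$. For $J\in\IIm\OO$ with $|J|\le1$, put
\[
K(z;\theta,J)=k_\theta(z)\frac{1-iJ}2+k_{-\theta}(z)\frac{1+iJ}2=\frac{1-z^2-2z\,J\sin\theta}{1-2z\cos\theta+z^2}.
\]

\begin{teo}\label{integral}
The regular functions $f$ with $0<|f|\le1$ on $\B$ are exactly those of the form $\hat f(z)=\bY(\tau,z)u$, where
\begin{equation}\label{ode}
\p_t\bY(t,z)=-\bY(t,z)\,\bL_{K(z;\theta(t),J(t))}\quad(0\le t\le\tau),\qquad \bY(0,z)=\id .
\end{equation}
Here $u$ is a unit octonion, $0\le\tau<+\infty$, $\theta:[0,\tau]\to[0,\pi]$ is nondecreasing, and $J$ is measurable with values in the closed unit ball of $\IIm\OO$. Let $\mu$ be the image of Lebesgue measure under $\theta$. Then $f$ is singular if and only if $\mu$ is singular, and $f$ is outer if and only if $\mu$ is absolutely continuous. Every outer function in $H^p(\B)$ is the quotient of such an outer $f$ by a bounded outer function with real coefficients.
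\end{teo}
\begin{proof}
We use the following continuity property. If $\theta_n\to\theta$ almost everywhere and $J_n\to J$ weakly in $L^2$, then the solutions of \eqref{ode} converge for each $z$. Indeed $K$ is affine in $J$, so the coefficients converge weakly and boundedly, and one concludes by the Ascoli--Arzel\`a theorem and the uniqueness of solutions.

Let $f$ be given by \eqref{ode}. If $\theta$ and $J$ are step functions and $|J|=1$, then $\bY$ is a product of left multiplications by elements $e^{-\varepsilon k_\theta}\pi_J+e^{-\varepsilon k_{-\theta}}\pi_{-J}$ with $\varepsilon>0$. These have norm at most $1$, so $|f|\le1$. The general case follows by continuity, since every admissible $J$ is a weak limit of step functions with values in $\s$. Differentiating $\bY\bY^T$ we find
\[
f^s=\exp\Big(-\int(k_\theta+k_{-\theta})\,d\mu(\theta)\Big).
\]
So $f$ has no zeros. The two criteria follow from Proposition \ref{inner} and Definition \ref{defs}.

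Conversely, let $0<|f|\le1$, and let $B_n\to f$ be as in Lemma \ref{schur}. By Proposition \ref{blaschke} we can write $\hat B_n=\bL_{\hat M_{a_1}}\cdots\bL_{\hat M_{a_r}}u_n$, where $a_j=(1-\varepsilon_j)e^{I_j\theta_j}$ and $0\le\theta_1\le\dots\le\theta_r\le\pi$. All these data depend on $n$. By Hurwitz's theorem applied to $B_n^s$, we have $\max_j\varepsilon_j\to0$. Since $\prod(1-\varepsilon_j)=|B_n(0)|$, it follows that $\sum\varepsilon_j\to\tau:=-\log|f(0)|$. From \eqref{Ma} we get, for fixed $z$,
\[
\bL_{\hat M_{a_j}}=\exp\big(-\varepsilon_j\bL_{K(z;\theta_j,I_j)}\big)+O(\varepsilon_j^2).
\]
Let $(\theta_n(t),J_n(t))$ be the step function that equals $(\theta_j,I_j)$ on consecutive intervals of length $\varepsilon_j$, and equals $(\pi,0)$ afterwards. Let $\bY_n$ be the corresponding solution of \eqref{ode}. Then $\hat B_n(z)-\bY_n(\tau,z)u_n\to0$. Along a subsequence $u_n$ converges, $\theta_n$ converges pointwise by Helly's theorem, and $J_n$ converges weakly. This gives the representation.

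Finally, an outer $E\in H^p(\B)$ becomes bounded by $1$ after multiplication by the real scalar outer function of modulus $1/(1+\|\hat E\|)$.
\end{proof}

The singular factor of an inner function can be removed by an arbitrarily small perturbation.

\begin{teo}\label{frostman}
Blaschke products are uniformly dense in the set of inner functions.
\end{teo}
\begin{proof}
Let $g$ be inner. For real $t$ with $|t|\le1/2$, let $g_t$ have stem $\tau_t(\hat g)$. It is inner by Lemma \ref{schur}. Since $\tau_t(\xi)-\xi=t(\xi^2-1)(1-t\xi)^{-1}$, we have $\|g_t-g\|_\infty\le4|t|$.

Let $\lambda_1(z),\lambda_2(z)$ be the roots of the quadratic polynomial $\lambda\mapsto N(\hat g(z)-\lambda)$. They are eigenvalues of $\bL_{\hat g(z)}$, so they lie in $\overline\D$. Their product is $g^s(z)$, so their moduli tend to $1$ along almost every radius. Moreover
\[
g_t^s=\prod_{j=1}^2\frac{\lambda_j-t}{1-t\lambda_j}.
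\]
The function $\lambda\mapsto\int_{-1/2}^{1/2}\log|(\lambda-t)/(1-t\lambda)|\,dt$ is continuous on $\overline\D$ and vanishes on $\p\D$. By bounded convergence,
\[
\lim_{r\to1^-}\int_{-1/2}^{1/2}\int_{-\pi}^{\pi}\log|g_t^s(re^{i\theta})|\,d\theta\,dt=0 .
\]
The integral in $\theta$ is nonpositive and nondecreasing in $r$, so it tends to $0$ for almost every $t$. For these $t$ the inner function $g_t^s$ has no singular factor, and $g_t$ is a Blaschke product by Proposition \ref{blaschke}.
\end{proof}

\section{Invariant subspaces}\label{invariant}

For $0<p<+\infty$ and $f\in H^p(\B)$, let $[f]_p$ be the closure in $H^p(\B)$ of the set of products $f*P$, where $P$ is a polynomial. We call $f$ {\em cyclic} if $[f]_p=H^p(\B)$.

\begin{teo}\label{beurling}
Let $0<p<+\infty$ and let $f\in H^p(\B)$ be nonzero. The inner functions $g$ such that $f=g*E$ with $E$ outer form the unit sphere of an $8$-dimensional real subspace of $H^2(\B)$. If $g_1,\dots,g_8$ is an orthonormal basis of this subspace, then
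\[
[f]_p=\Big\{\sum_{j=1}^8\varphi_j*g_j:\ \varphi_j\in H^p(\B)\text{ has real coefficients}\Big\}.
\]
In particular, $f$ is cyclic if and only if it is outer.
\end{teo}
\begin{proof}
Apply Theorem \ref{lift} with $d=bs$ and $\psi=o$. The first assertion is \eqref{column}. The second says that the stems of the elements of $[f]_p$ are the real functions in $\bA H^p$. Since $\bL_{\hat f}=\bA\bR$ and multiplication by $\bA$ is an isometry, it suffices to prove that the closure $\mathcal X$ of $\{\bR\hat P: P\text{ a polynomial}\}$ contains every bounded real holomorphic function $h$.

Using Fej\'er means and dominated convergence, we see that $\mathcal X$ contains $\bR h_1$ for every bounded real holomorphic $h_1$. We have $\bR^{-1}=\bR^T/o\in\Sm$. Let $\omega_n$ be the scalar outer function with $\omega_n(0)>0$ and $|\omega_n|=\min(1,n/\|\bR^{-1}\|_{\rm op})$ on $\p\D$. It is real, and $\omega_n\bR^{-1}$ is bounded. Hence $\omega_nh=\bR(\omega_n\bR^{-1}h)\in\mathcal X$. Since $|\omega_n|\le1$ and $\omega_n(0)\to1$, the functions $\omega_n$ tend to $1$ in measure on $\p\D$, and so $h\in\mathcal X$.

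Finally, $\bA H^p=H^p$ exactly when $\bA$ is constant, that is, when $bs=1$.
\end{proof}

Over $\HH$ a single inner function generates $[f]_2$, see \cite{MS}. To show that this fails over $\OO$ we use the following fact from \cite{vdBS}. If $\nu,\nu'\in\OC$ are nonzero and $N(\nu)=N(\nu')=0$, then $\nu\OC=\nu'\OC$ only if $\nu$ and $\nu'$ are proportional.

\begin{pro}\label{nonprincipal}
There is a function $f$, regular near $\overline\B$, such that $[f]_2\neq[g]_2$ for every inner function $g$.
\end{pro}
\begin{proof}
Fix distinct points $\alpha_1,\alpha_2\in\D$ with $\IIm\alpha_j>0$. Let $\mathcal B$ be the set of inner functions with symmetrization $d=b_{\alpha_1}b_{\bar\alpha_1}b_{\alpha_2}b_{\bar\alpha_2}$. By Proposition \ref{blaschke}, $\mathcal B$ is parametrized by the $19$-dimensional manifold $\s\times\s\times S^7$. The zeros of $d$ are simple, so $\hat g(\alpha_j)\neq0$ for $g\in\mathcal B$. Let $Q$ be the projective quadric $\{N=0\}$, which has real dimension $12$. The smooth map that sends the parameters of $g$ to the pair of lines $(\C\hat g(\alpha_1),\C\hat g(\alpha_2))\in Q\times Q$ has an image with empty interior.

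Fix $g_0\in\mathcal B$. Choose $\nu_j$ close to $\hat g_0(\alpha_j)$, with $N(\nu_j)=0$, such that $(\C\nu_1,\C\nu_2)$ is not in this image. Adding to $g_0$ a small polynomial of degree at most $3$, we obtain $f$ with $\hat f(\alpha_j)=\nu_j$. By Rouch\'e's theorem, $f^s$ has no zeros in $\overline\D$ other than those of $d$, and these are simple.

Suppose that $[f]_2=[g]_2$ with $g$ inner. Then $\bA H^2=\bL_{\hat g}H^2$, with $\bA$ as in the previous proof. So $\bA^{-1}\bL_{\hat g}$ is a constant real orthogonal matrix, and $g\in\mathcal B$. Evaluating the stems of the elements of $[f]_2=[g]_2$ at $\alpha_j$ gives $\nu_j\OC=\hat g(\alpha_j)\OC$. Hence $\C\nu_j=\C\hat g(\alpha_j)$ for $j=1,2$, a contradiction.
\end{proof}

\begin{oss}
The same geometry shows that the corona theorem, in the form known over $\HH$ (see \cite{LLZ}), is false over $\OO$. Let $\eta=1+\sqrt2\,ie_1+e_2$, so that $N(\eta)=0$. Each nonzero $\nu=\nu_1+i\nu_2\in\eta\OC$ is the value at $i/2$ of the stem of the polynomial $\nu_1+2q\nu_2$. The only zero of this polynomial is $I/2$, where $I\in\s$ is determined by $\nu\in\pi_{-I}\OC$. Since $\eta$ is not proportional to any $\pi_{-I}$, and both $\eta\OC$ and $\pi_{-I}\OC$ have dimension $4$, two such polynomials $f_1,f_2$ can be chosen with different zeros. Then $|f_1|+|f_2|$ is bounded below on $\B$. However, $\langle\nu\xi,\eta\rangle=0$ for all $\nu\in\eta\OC$ and $\xi\in\OC$ by \eqref{ident}, whereas $\langle1,\eta\rangle=1$. So $f_1*g_1+f_2*g_2=1$ has no regular solutions.
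\end{oss}

\end{document}
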